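\documentclass[11pt, letterpaper]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\tO}{\widetilde{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\onev}{\mathbf{1}}
\newcommand{\zerov}{\mathbf{0}}
\newcommand{\vb}{\boldsymbol{b}}
\newcommand{\vc}{\boldsymbol{c}}
\newcommand{\vd}{\boldsymbol{d}}
\newcommand{\vf}{\boldsymbol{f}}
\newcommand{\vg}{\boldsymbol{g}}
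\newcommand{\vs}{\boldsymbol{s}}
\newcommand{\vu}{\boldsymbol{u}}
\newcommand{\vx}{\boldsymbol{x}}
\newcommand{\vy}{\boldsymbol{y}}
\newcommand{\vz}{\boldsymbol{z}}
\newcommand{\vrho}{\boldsymbol{\rho}}
\newcommand{\vsig}{\boldsymbol{\sigma}}
\newcommand{\vtau}{\boldsymbol{\tau}}
\newcommand{\vgam}{\boldsymbol{\gamma}}
\newcommand{\vxi}{\boldsymbol{\xi}}
\newcommand{\trho}{\widetilde{\rho}}
\newcommand{\tvrho}{\widetilde{\boldsymbol{\rho}}}
\newcommand{\tvsig}{\widetilde{\boldsymbol{\sigma}}}
\newcommand{\ovsig}{\bar{\boldsymbol{\sigma}}}
\newcommand{\mA}{\boldsymbol{A}}
\newcommand{\tmA}{\widetilde{\boldsymbol{A}}}
\newcommand{\mB}{\boldsymbol{B}}
\newcommand{\mF}{\boldsymbol{F}}

\title{Simpler Sparse Minimum Cost Flow by One-Sided Newton Steps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that minimum cost flow with integer capacities up to $U$ and integer costs up to $W$ in absolute value can be solved in $\tO(m^{4/3}\log(U+W))$ time. This implies the $\tO(m^{3/2-1/762}\log(U+W))$ bound of [Axiotis-M\k{a}dry-Vladu, 2021]. Almost-linear time algorithms are known by now, but all earlier proofs of that bound that we know of depend on dynamic graph sparsifiers. The only advanced tool in ours is a static congestion approximator for undirected graphs.

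Our interior point method modifies the Newton step so that it never asks for a large relative \emph{decrease} of the flow on an edge. An energy argument then bounds the number of iterations by $\tO(m^{1/3}\log(U+W))$. The modified step is nonlinear, but greedy descent over a fixed family of cuts computes it in nearly-linear time.
\end{abstract}

\tableofcontents

\section{Introduction}

Interior point methods reduce minimum cost flow on a graph with $m$ edges to about $\sqrt{m}$ electrical flow computations, which gives a running time of about $m^{3/2}$~\cite{DS08}. For sparse graphs with general capacities, Axiotis, M\k{a}dry and Vladu~\cite{AMV21} were the first to improve this exponent. Their algorithm and its faster successors all maintain a sparsified version of a graph whose weights keep changing. Constructing and analyzing that data structure accounts for most of the length of each proof.

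In this paper we show that no such data structure is needed to get below $m^{3/2}$. We spend nearly-linear time on every iteration, build its graph structures from scratch, and perform fewer iterations.

\subsection{Previous work}

For small capacities, the number of iterations was reduced by M\k{a}dry~\cite{Mad13,Mad16}, building on the energy argument of Christiano et al.~\cite{CKMST11}. This line of work reached time $m^{4/3+o(1)}$ for unit capacities~\cite{KLS20,AMV20}. It perturbs the instance or the barrier, and its running times depend polynomially on $U$.

For general capacities, Gao, Liu and Peng~\cite{GLP21} made the iterations cheaper for maximum flow by using dynamic Schur complements. This approach was extended to minimum cost flow in~\cite{AMV21} and sped up in~\cite{BGJ22}. Chen et al.~\cite{CKL22} then obtained time $m^{1+o(1)}$ for polynomially bounded inputs, using a dynamic hierarchy of low-stretch forests and spanners.

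Three later works simplify that result, and they contain the simplest arguments we are aware of. Van den Brand et al.~\cite{BCK24} work in the dual and maintain a fully dynamic tree cut sparsifier through a capacitated expander hierarchy. Kyng, Meierhans, Probst Gutenberg and Sulser~\cite{KMPS26} extract min-ratio cycles from the fully dynamic distance oracle of~\cite{KMP24}. Li and Wice~\cite{LW26} give a short maximum flow algorithm without an interior point method, which calls the data structure of~\cite{BCK24} as a black box. There is also a combinatorial $n^{2+o(1)}$ time algorithm~\cite{HJS26}, but it does not beat $m^{3/2}$ on sparse graphs.

\subsection{Our result}

\begin{theorem}\label{thm:main}
Let $G(V,E)$ be a directed graph with $m$ edges, integer costs $\vc\in[-W,W]^m$, integer capacities $\vu\in[1,U]^m$, and a feasible integer demand $\vd$, where $U,W\ge1$. With high probability, a minimum cost flow $\vf\in[\zerov,\vu]$ routing $\vd$ can be computed in time
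\[
\tO\big(m^{4/3}\log(U+W)\big),
\]
and in particular in time $\tO(m^{3/2-1/762}\log(U+W))$.
\end{theorem}

The algorithm is slower than the almost-linear time ones, and its merit is the proof. Apart from textbook facts, the argument uses one outside result: the static congestion approximator of R\"acke, Shah and T\"aubig~\cite{RST14}, with the running time due to Peng~\cite{Pen16} (Theorem~\ref{thm:rst}). Initialization, rounding, and the handling of large numbers are all proved here. The only data structures that change during an iteration are arrays, lists and counters.

The theorem in~\cite{AMV21} is written with $\vd\in\R^n$. Its proof ends by rounding to an integral flow, so it concerns integer demands, and we have made this explicit. Rational demands with common denominator $q$ are covered by replacing $U$ with $qU$. We do not claim an exact algorithm for arbitrary real demands. Since capacities can be moved into demands, such a claim would be a strongly polynomial bound for maximum flow with real capacities.

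\subsection{High level overview of our approach}

Consider a problem whose only inequalities are $\vf\ge\zerov$. To compute the usual Newton step at $\vf$ with parameter $\mu$, one finds dual slacks $\vs$ such that the numbers $\sigma_e=f_es_e/\mu$ minimize the \emph{energy} $\frac12\sum_e(\sigma_e-1)^2$. One then multiplies each $f_e$ by $1+\lambda\rho_e$, where $\rho_e=1-\sigma_e$ and $\lambda\approx1/\|\vrho\|_\infty$. The step sizes $\lambda$ have to add up to a logarithmic quantity. A single $|\rho_e|$ can be as large as $\sqrt m$, and this leads to $\sqrt m$ iterations.

\paragraph{A one-sided step.}
A large positive $\rho_e$ raises the energy of the next iteration by about $\lambda\rho_e^3$. If the energy is bounded, this cannot happen often. The obstacle is that a large negative $\rho_e$ lowers the energy by a similar amount.

We remove the obstacle by changing the energy. For $\sigma_e>1$ we replace the square by the entropy $\sigma_e\ln\sigma_e-\sigma_e+1$, so that $\rho_e=-\ln\sigma_e$ on these edges. Now the energy is always $O(m\log m)$, and every $\rho_e$ is at least $-O(\log m)$. Over the whole run the energy can lose only about $m$. A step with $\lambda\ll m^{-1/3}$ gains at least $m^{2/3}$, so there are only about $m^{1/3}$ such steps.

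\paragraph{Computing the step.}
The new energy has curvature at most $1$ in every coordinate, and the inverse curvatures add up to $\tO(m)$. Treat $\vf$ as undirected capacities and build a congestion approximator, which is a family of $\tO(m)$ cuts. Suppose the energy is $\Gamma$ above its minimum. The two curvature bounds imply that shifting the potentials across one of these cuts gains $\widetilde\Omega(\Gamma/m)$. So $\tO(m)$ greedy shifts halve the error. Each takes polylogarithmic amortized time, because an edge crosses few of the cuts and can be updated lazily. The capacities stay fixed throughout this computation, so a static approximator suffices.

\paragraph{Sources of the ideas.}
The trade-off between long steps and energy increase comes from~\cite{CKMST11,Mad13,Mad16}. Entropic search directions, and different treatment of the two sides of the central path, appear in~\cite{KLT14} and~\cite{AZ05} respectively. Our invariant is a form of the near-monotonicity of the central path~\cite{VY96}. Descent with a congestion approximator is due to Sherman~\cite{She13}, and cut toggling was developed in~\cite{HJPW23} as a dual of~\cite{KOSZ13}. Toggling the cuts of a tree sparsifier greedily, with lazy edge updates, is taken from~\cite{BCK24} (see also~\cite{LW26}), which is the closest earlier work. To our knowledge, the new parts are the one-sided step with its iteration bound, and the fact that a static approximator computes it.

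\section{Preliminaries}

\subsection{General}
Products, quotients, inequalities and scalar functions of vectors are taken entrywise, and $\mF=\operatorname{diag}(\vf)$. The incidence matrix $\mB$ is given by $(\mB\vy)_{(a,b)}=y_b-y_a$. A flow $\vf$ routes $\vd$ if $\mB^\top\vf=\vd$, and it is a circulation if $\mB^\top\vf=\zerov$. For a vertex set $X$ we write $\onev_X$ for its indicator vector and $b(X)=\sum_{v\in X}b_v$. The total capacity of the edges with exactly one endpoint in $X$ is $\capa(X)$.

The notation $\tO(\cdot)$ hides only powers of $\log m$, and high probability means $1-m^{-C}$ for any chosen constant $C$. We assume that $m$ exceeds a suitable constant, adding zero-cost loops if necessary. As is customary for interior point methods, we count operations on real numbers (arithmetic, logarithms and rounding) at unit cost.

\subsection{Congestion approximators}

\begin{theorem}[\cite{RST14,Pen16}]\label{thm:rst}
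Let $H$ be a connected undirected graph with at most $N$ edges, whose capacities are within a factor $N^{O(1)}$ of each other. In time $\tO(N)$ one can compute a family $\cK$ of vertex sets, with each vertex in $O(\log N)$ of them, such that the following holds with high probability in $N$ for some $\alpha_0=\log^{O(1)}N$. If $\vb$ sums to zero and $|b(K)|\le\eta\capa(K)$ for all $K\in\cK$, then $|b(X)|\le\alpha_0\eta\capa(X)$ for all vertex sets $X$.
\end{theorem}

The sets in $\cK$ are the clusters of a hierarchical decomposition of height $O(\log N)$. See also~\cite[Appendix C.1]{HNRS23}, where the result is stated in the language of trees.

\section{Interior Point Method with One-Sided Steps}\label{sec:ipm}

In this section we prove Theorem~\ref{thm:main}, assuming a nearly-linear time routine for one step. That routine is the subject of Section~\ref{sec:solver}.

\subsection{LP formulation and background}

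A standard reduction (Lemma~\ref{lem:init}) lets us work with an \emph{uncapacitated} instance
\[
\OPT=\min\{\langle\vc,\vf\rangle:\ \mB^\top\vf=\vd,\ \vf\ge\zerov\}
\]
on a connected graph with $m$ edges and $n\le m$ vertices. For the analysis we fix an optimal flow $\vf^*$ and optimal dual slacks $\vs^*=\vc-\mB\vy^*\ge\zerov$. Then $\langle\vf^*,\vs^*\rangle=0$, and every $\vf$ that routes $\vd$ satisfies $\langle\vc,\vf\rangle-\OPT=\langle\vf,\vs^*\rangle$.

We measure the distance from the central path by
\[
\Phi(\vtau)=\sum_e\phi(\tau_e),\qquad\text{where}\qquad
\phi(t)=\begin{cases}(t-1)^2/2&\text{if }t\le1,\\ t\ln t-t+1&\text{if }t\ge1.\end{cases}
\]
The next fact is elementary calculus.

\begin{fact}\label{fact:phi}
For every real $t$:
\begin{enumerate}
\item $\phi(t)\ge0$ and $\phi''(t)=1/\max\{1,t\}$.
\item $\max\{1,t\}\le\phi(t)+2$ and $|\phi'(t)|\le\phi(t)+1$.
\item If $r=-\phi'(t)$, then $t=1-r$ for $r\ge0$ and $t=\exp(-r)$ for $r\le0$. Hence $(1+r)t\le1$.
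\item $\phi(\gamma t)=O(1+\phi(t))$ for $\gamma\in[1/2,2]$.
\end{enumerate}
\end{fact}

\begin{definition}[One-sided Newton direction]\label{def:direction}
For $\vf>\zerov$ and $\mu>0$, the space of scaled slacks is
\[
\Sigma(\vf,\mu)=\{\mF(\vc-\mB\vy)/\mu:\ \vy\in\R^n\}.
\]
Let $\vsig$ be the unique minimizer of $\Phi$ on this affine space. The \emph{energy} is $\cE(\vf,\mu)=\Phi(\vsig)$, and the \emph{direction} is $\vrho=-\phi'(\vsig)$.
\end{definition}

The optimality condition for $\vsig$ says that $\vf\vrho$ is a circulation. Note that $\vsig$ may have negative entries.

\begin{lemma}[\textsc{Direction}]\label{lem:solver}
There is an algorithm $\textsc{Direction}(\vf,\vsig^0)$ whose input is $\vf>\zerov$ and a point $\vsig^0\in\Sigma(\vf,\mu)$ with $\Phi(\vsig^0)=O(m\log m)$. With high probability it runs in time $\tO(m)$ and returns a point $\tvsig\in\Sigma(\vf,\mu)$ with $\Phi(\tvsig)\le\cE(\vf,\mu)+1$, and a vector $\tvrho$ such that
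\begin{equation}\label{eq:approx}
\mB^\top(\vf\tvrho)=\zerov,\qquad\|\tvrho-\vrho\|_\infty\le0.01 .
\end{equation}
\end{lemma}

\subsection{Making progress with one-sided steps}

Given $\tvrho$ satisfying~\eqref{eq:approx}, a \emph{step} replaces $(\vf,\mu)$ by $(\vf',\mu')$, where
\begin{equation}\label{eq:step}
\lambda=\frac{1}{10\max\{m^{1/3},\|\tvrho\|_\infty\}},\qquad
\vf'=\vf(\onev+\lambda\tvrho),\qquad
\mu'=\frac{\mu}{1+\lambda/10}.
\end{equation}
The flow $\vf'$ is positive and routes the same demand as $\vf$. The step rescales the space of slacks entrywise:
\begin{equation}\label{eq:gamma}
\Sigma(\vf',\mu')=\vgam\,\Sigma(\vf,\mu),\qquad\text{where}\quad\vgam=(\onev+\lambda\tvrho)(1+\lambda/10)\in[0.9,1.2]^m.
\end{equation}
We never recenter. We maintain the following invariant instead.

\begin{definition}[Good pair]
Let $\vf>\zerov$ route $\vd$, let $\mu>0$, and put $\vx=\vf^*/\vf$ and $\vz=\vf\vs^*/\mu$. The pair $(\vf,\mu)$ is \emph{good} if
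\[
\Psi(\vf,\mu):=2\|\vx\|_1+\|\vz\|_1\le10m .
\]
\end{definition}

\begin{lemma}[Invariant]\label{lem:invariant}
A step from a good pair leads to a good pair.
\end{lemma}
\begin{proof}
The vector $\vf(\onev+\vrho)-\vf^*$ is a circulation, and $\mu\vsig/\vf-\vs^*$ lies in the image of $\mB$. So they are orthogonal. Expanding their inner product, dividing by $\mu$, and using Fact~\ref{fact:phi}(3), we get
\begin{equation}\label{eq:orth}
\langle\vsig,\vx\rangle+\langle\onev+\vrho,\vz\rangle=\langle\onev+\vrho,\vsig\rangle\le m .
\end{equation}
We bound the change of $\Psi$ edge by edge. For $|a|\le0.1$ we have $1/(1+a)\le1-a+|a|/9$. Therefore
\[
\frac{2}{1+\lambda\trho_e}\le2+\lambda\Big(-2\rho_e+\tfrac29|\rho_e|+0.03\Big)\le2+\lambda(\sigma_e-0.4).
\]
The second inequality is clear if $\rho_e\ge0$, as then $\sigma_e=1-\rho_e$. If $\rho_e<0$, it follows from $\sigma_e=\exp(|\rho_e|)$ and $\min_t\{\exp(t)-\frac{20}{9}t\}=\frac{20}{9}(1-\ln\frac{20}{9})>0.44$. We also have
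\[
1+\lambda\trho_e\le1+\lambda\big((1+\rho_e)-0.99\big).
\]
Multiply these two bounds by $x_e\ge0$ and $z_e\ge0$ respectively, sum over $e$, and apply~\eqref{eq:orth}:
\[
\Psi(\vf',\mu)\le\Psi(\vf,\mu)+\lambda\big(m-0.4\|\vx\|_1-0.99\|\vz\|_1\big)
\le(1-\lambda/5)\Psi(\vf,\mu)+\lambda m\le10m(1-\lambda/10).
\]
Replacing $\mu$ by $\mu'$ multiplies $\Psi$ by at most $1+\lambda/10$.
\end{proof}

\begin{lemma}[Bounds at a good pair]\label{lem:bounds}
If $(\vf,\mu)$ is good, then
\[
\langle\vc,\vf\rangle\le\OPT+10m\mu,\qquad0\le\cE(\vf,\mu)\le11m\ln(10m),\qquad\min_e\rho_e\ge-2\ln m .
\]
\end{lemma}
\begin{proof}
The first bound holds because $\langle\vf,\vs^*\rangle=\mu\|\vz\|_1$. For the second, note that $\vz\in\Sigma(\vf,\mu)$ and $0\le z_e\le10m$. Hence $\cE(\vf,\mu)\le\Phi(\vz)\le\sum_e(1+z_e\ln(10m))$. Finally, Fact~\ref{fact:phi}(2) gives $\sigma_e\le\cE(\vf,\mu)+2\le m^2$, so $\rho_e\ge-\phi'(m^2)=-2\ln m$.
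\end{proof}

The next lemma is the reason for the choice of $\phi$: large positive entries of $\vrho$ raise the energy, and the other entries cannot lower it by much.

\begin{lemma}[Energy increase]\label{lem:energy}
A step from a good pair satisfies
\[
\cE(\vf',\mu')\ge\cE(\vf,\mu)+\frac{\lambda}{4}\sum_{e:\,\rho_e\ge2}\rho_e^3-O(\lambda m\log^3m).
\]
\end{lemma}
\begin{proof}
Consider the convex function $\psi(r)=\max_t\{-rt-\phi(t)\}$. The maximum is attained where $r=-\phi'(t)$. By Fact~\ref{fact:phi}(3), $\psi'(r)=r-1$ for $r\ge0$ and $\psi'(r)=-\exp(-r)$ for $r\le0$.

By~\eqref{eq:gamma}, $\cE(\vf',\mu')=\Phi(\vgam\vtau)$ for some $\vtau\in\Sigma(\vf,\mu)$. The definition of $\psi$ gives
\[
\phi(\gamma_e\tau_e)\ge-\rho_e\tau_e-\psi(\rho_e/\gamma_e)\qquad\text{and}\qquad\phi(\sigma_e)=-\rho_e\sigma_e-\psi(\rho_e).
\]
Since $\vf\vrho$ is a circulation, $\langle\vrho,\vtau\rangle=\langle\vrho,\vsig\rangle$. Subtracting, summing over $e$, and using convexity of $\psi$, we obtain
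\[
\cE(\vf',\mu')-\cE(\vf,\mu)\ge\sum_e\big(\psi(\rho_e)-\psi(\rho_e/\gamma_e)\big)\ge\sum_e\psi'(\rho_e/\gamma_e)\,(\rho_e-\rho_e/\gamma_e).
\]

If $\rho_e\ge2$, then $\psi'(\rho_e/\gamma_e)\ge\rho_e/1.2-1\ge\rho_e/3$. Also $\gamma_e-1\ge\lambda\trho_e\ge0.99\lambda\rho_e$, so $\rho_e-\rho_e/\gamma_e\ge0.8\lambda\rho_e^2$. The term of $e$ is therefore at least $\lambda\rho_e^3/4$.

If $\rho_e<2$, then $|\rho_e|\le2\ln m$ by Lemma~\ref{lem:bounds}. So $|\gamma_e-1|=O(\lambda\log m)$ and $|\rho_e-\rho_e/\gamma_e|=O(\lambda\log^2m)$. The latter is at most $1$ because $\lambda\le m^{-1/3}$, and hence $|\psi'(\rho_e/\gamma_e)|\le3\max\{1,\sigma_e\}$. As $\sum_e\max\{1,\sigma_e\}\le2m+\cE(\vf,\mu)=O(m\log m)$, these terms add up to at least $-O(\lambda m\log^3m)$.
\end{proof}

\subsection{The minimum cost flow algorithm}

\begin{algorithm}[H]
\caption{Minimum Cost Flow}\label{alg:main}
\begin{algorithmic}[1]
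\Procedure{MinCostFlow}{$G,\vc,\vd,\vu$}
\State Pass to an uncapacitated instance with initial flow $\vf^0$ \Comment{Lemma~\ref{lem:init}}
\State $\mu_0\gets\|\vc\|_\infty\|\vf^0\|_1$,\quad $(\vf,\mu)\gets(\vf^0,\mu_0)$,\quad $\vsig^0\gets\vf\vc/\mu$
\While{$\mu>1/(40m)$}
\State $(\tvsig,\tvrho)\gets\textsc{Direction}(\vf,\vsig^0)$ \Comment{Lemma~\ref{lem:solver}}
\State Compute $\vf',\mu',\vgam$ by~\eqref{eq:step} and~\eqref{eq:gamma}
\State $(\vf,\mu)\gets(\vf',\mu')$,\quad $\vsig^0\gets\vgam\tvsig$
\EndWhile
\State \Return $\vf$ rounded to an integral flow \Comment{Lemma~\ref{lem:round}}
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{lemma}[Number of steps]\label{lem:count}
Starting from a good pair $(\vf^0,\mu_0)$ with $\mu_0\ge1$, we reach $\mu\le1/(40m)$ within $O(m^{1/3}L\log^3m)$ steps, where $L=\log(m\mu_0)$.
\end{lemma}
\begin{proof}
All pairs are good by Lemma~\ref{lem:invariant}. Each step divides $\mu$ by $1+\lambda/10$, so the step sizes add up to $O(L)$. In particular, $O(m^{1/3}L)$ steps have $\lambda=m^{-1/3}/10$.

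In any other step, $R:=\|\tvrho\|_\infty>m^{1/3}$ and $\lambda=1/(10R)$. All entries of $\tvrho$ are at least $-2\ln m-1>-m^{1/3}$, so some edge has $\trho_e=R$. For this edge $\rho_e\ge R/2\ge2$, and it contributes $\lambda\rho_e^3/4\ge m^{2/3}/320$ to the bound in Lemma~\ref{lem:energy}. If there are $T$ such steps, summing that lemma over all steps and applying Lemma~\ref{lem:bounds} gives
\[
T\cdot m^{2/3}/320\le11m\ln(10m)+O(mL\log^3m).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

The first and last lines of the algorithm are standard. We prove the two lemmas below in Appendix~\ref{app:ipm}.

\begin{lemma}[Initialization]\label{lem:init}
Given an instance as in Theorem~\ref{thm:main}, in $O(m)$ time we can build an uncapacitated instance and a flow $\vf^0\ge\onev/2$ routing its demand, with the following properties. Its graph is connected, has $\Theta(m)$ edges, and has no more vertices than edges. Its costs and demands are integers, and $\mu_0=\|\vc\|_\infty\|\vf^0\|_1$ lies between $1$ and $(mUW)^{O(1)}$. Every optimal flow $\vf^*$ satisfies $\vf^*\le2\vf^0$ and restricts to an optimal flow of the original instance.
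\end{lemma}

Since $|\vf^0-\vf^*|\le\vf^0$, the cost of $\vf^0$ is at most $\OPT+\mu_0$.

\begin{lemma}[Rounding]\label{lem:round}
Given a feasible flow of cost at most $\OPT+1/4$ in the instance of Lemma~\ref{lem:init}, we can find an optimal integral flow in time $O(m\log(m\mu_0))$.
\end{lemma}

\paragraph{Correctness.}
Initially $\vx\le2\cdot\onev$ and $\|\vz\|_1\le1$, so $(\vf^0,\mu_0)$ is good. By Lemma~\ref{lem:invariant} all later pairs are good. By Lemma~\ref{lem:bounds} the final flow costs at most $\OPT+1/4$, and Lemmas~\ref{lem:round} and~\ref{lem:init} turn it into an optimal flow of the input.

We must also check the input condition of \textsc{Direction}. In the first call, $\vsig^0$ has entries in $[-1,1]$, so $\Phi(\vsig^0)\le2m$. In later calls, $\vsig^0=\vgam\tvsig$ lies in the new space $\Sigma$ by~\eqref{eq:gamma}. The previous call guarantees $\Phi(\tvsig)\le11m\ln(10m)+1$, so $\Phi(\vsig^0)=O(m\log m)$ by Fact~\ref{fact:phi}(4).

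\paragraph{Runtime.}
We have $L=\log(m\mu_0)=O(\log m+\log(U+W))$. By Lemmas~\ref{lem:count} and~\ref{lem:solver}, the total time is $\tO(m^{4/3}\log(U+W))$. If $\log(U+W)\le m$, there are polynomially many calls to \textsc{Direction}, each with fresh randomness, and all succeed with high probability. In the degenerate case $\log(U+W)>m$, the classical $\tO(m^2)$ algorithm of Orlin~\cite{Orl93} already meets the bound.\qed

\section{An Efficient \textsc{Direction} Routine}\label{sec:solver}

We now prove Lemma~\ref{lem:solver}. Throughout this section $\vf$ and $\mu$ are fixed, and we write $\Sigma$, $\cE$, $\vsig$ and $\vrho$ for the objects of Definition~\ref{def:direction}. We regard the graph as undirected, with capacities $\vf$.

\subsection{A fixed family of cuts}

Given a family $\cC$ of vertex sets with positive weights $w_S\ge\capa(S)$, let $\mA$ be the matrix with columns $\mF\mB\onev_S/w_S$ for $S\in\cC$. Every column has $\ell_1$ norm at most $1$, and adding a multiple of a column to a point of $\Sigma$ keeps it in $\Sigma$.

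\begin{lemma}[Cut family]\label{lem:cuts}
In time $\tO(m)$ we can compute such a family of size $\tO(m)$ which, with high probability, has the following properties for some $\alpha=\tO(1)$ and $k=O(\log m)$.
\begin{enumerate}
\item If $\vb$ sums to zero and $|b(S)|\le\eta w_S$ for all $S\in\cC$, then $|b(X)|\le\alpha\eta\capa(X)$ for all $X\subseteq V$.
\item We have an explicit matrix $\tmA$ with at most $k$ nonzeros per row. It is obtained from $\mA$ by zeroing some entries of magnitude at most $m^{-8}$.
\item A product $\mA\vxi$ can be computed in time $\tO(m)$.
\end{enumerate}
\end{lemma}

If the entries of $\vf$ are within a polynomial factor of each other, this is just Theorem~\ref{thm:rst}, with $w_S=\capa(S)$ and $\tmA=\mA$. The general case follows by the usual grouping of edges into scales, which we carry out in Appendix~\ref{app:cuts}.

The derivatives of $\Phi$ along the cuts form the vector $\mA^\top\phi'(\vtau)$. We first show that if they are all small, then $\vtau$ is nearly optimal.

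\begin{lemma}[Small derivatives imply small error]\label{lem:gap}
Let $\vtau\in\Sigma$ and $\eta=\|\mA^\top\phi'(\vtau)\|_\infty$. Then both $\Phi(\vtau)-\cE$ and $\|\phi'(\vtau)-\phi'(\vsig)\|_2^2$ are at most $2\alpha^2\eta^2(m+\Phi(\vtau))$.
\end{lemma}
\begin{proof}
By optimality of $\vsig$,
\[
D:=\langle\phi'(\vtau)-\phi'(\vsig),\vtau-\vsig\rangle=\langle\phi'(\vtau),\vtau-\vsig\rangle .
\]
Convexity gives $\Phi(\vtau)-\cE\le D$. Since $\phi'$ is increasing and $1$-Lipschitz, also $\|\phi'(\vtau)-\phi'(\vsig)\|_2^2\le D$. So it suffices to bound $D$.

Write $\vtau-\vsig=\mF\mB\vy$ and put $\vb=\mB^\top\mF\phi'(\vtau)$. Then $\vb$ sums to zero and $|b(S)|\le\eta w_S$ for all $S\in\cC$. Applying Lemma~\ref{lem:cuts}(1) to the level sets $X_t=\{v:y_v>t\}$, we get
\[
D=\langle\vb,\vy\rangle=\int_{\R}b(X_t)\,dt\le\alpha\eta\int_{\R}\capa(X_t)\,dt=\alpha\eta\,\|\vtau-\vsig\|_1 .
\]
On the other hand, let $M_e=\max\{1,\tau_e,\sigma_e\}$ and $M=\sum_eM_e$. By Fact~\ref{fact:phi}(1) and Cauchy--Schwarz,
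\[
D\ge\sum_e\frac{(\tau_e-\sigma_e)^2}{M_e}\ge\frac{\|\vtau-\vsig\|_1^2}{M}.
\]
Together these give $D\le\alpha^2\eta^2M$. Finally, $M\le2m+\Phi(\vtau)+\Phi(\vsig)\le2(m+\Phi(\vtau))$ by Fact~\ref{fact:phi}(2).
\end{proof}

\subsection{Toggling cuts}

Algorithm~\ref{alg:toggle} repeatedly moves along a cut with a large derivative. We call such a move a \emph{toggle}. The current point $\vsig^0+\mA\vxi$ is kept implicitly, and the derivatives are computed from a copy $\ovsig$ that is refreshed lazily. For each nonzero entry of $\tmA$, define the \emph{period} $p_{eS}$ as the smallest number in $\{1,2,4,\dots\}$ that is at least $1/(8k|\widetilde A_{eS}|)$. Thus
\begin{equation}\label{eq:period}
(p_{eS}-1)\,|\widetilde A_{eS}|\le\frac1{4k}\qquad\text{and}\qquad\sum_e\frac1{p_{eS}}\le8k ,
\end{equation}
where the sum is over the nonzero entries of column $S$.

\begin{algorithm}[H]
\caption{Greedy Cut Toggling}\label{alg:toggle}
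\begin{algorithmic}[1]
\Procedure{Toggle}{$\vsig^0,\eps$}
\State $\vxi\gets\zerov$,\quad $\ovsig\gets\vsig^0$,\quad $\vg\gets\tmA^\top\phi'(\ovsig)$,\quad $N_S\gets0$ for all $S\in\cC$
\While{some $S\in\cC$ has $|g_S|>\eps$}
\State $\xi_S\gets\xi_S-\frac{\eps}{2}\operatorname{sign}(g_S)$,\quad $N_S\gets N_S+1$
\For{each $e$ with $\widetilde A_{eS}\ne0$ such that $p_{eS}$ divides $N_S$}
\State $\bar\sigma_e\gets\sigma^0_e+(\tmA\vxi)_e$, and update $\vg=\tmA^\top\phi'(\ovsig)$ \Comment{Refresh $e$}
\EndFor
\EndWhile
\State \Return $\vsig^0+\mA\vxi$
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{lemma}[\textsc{Toggle}]\label{lem:toggle}
Let $\eps\ge m^{-2}$, and let $\vsig^0\in\Sigma$ satisfy $\Phi(\vsig^0)\le m^2$. Then $\textsc{Toggle}(\vsig^0,\eps)$ returns $\vtau\in\Sigma$ with $\Phi(\vtau)\le\Phi(\vsig^0)$ and $\|\mA^\top\phi'(\vtau)\|_\infty\le2\eps$. It takes time $\tO\big(m+(\Phi(\vsig^0)-\cE)/\eps^2\big)$.
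\end{lemma}
\begin{proof}
Let $\vtau=\vsig^0+\mA\vxi$ denote the current point. We show by induction that every toggle decreases $\Phi(\vtau)$ by at least $\eps^2/8$. Suppose this has been true so far. Then $\Phi(\vtau)\le m^2$, and there have been at most $8m^2/\eps^2\le8m^6$ toggles.

Consider an edge $e$ at the start of an iteration. Since its last refresh, each $S$ with $\widetilde A_{eS}\ne0$ has been toggled at most $p_{eS}-1$ times. By~\eqref{eq:period}, these toggles changed $\tau_e$ by at most $k\cdot\frac1{4k}\cdot\frac\eps2=\eps/8$. The zeroed entries of $\mA$ contribute at most $m^{-8}\|\vxi\|_1\le\eps/8$ to $\tau_e$. Hence $\|\ovsig-\vtau\|_\infty\le\eps/4$. Recall that $\phi'$ is $1$-Lipschitz and the columns have $\ell_1$ norm at most $1$. Also $\|\phi'(\vtau)\|_1\le2m^2$ by Fact~\ref{fact:phi}(2). Therefore
\begin{equation}\label{eq:grad}
\|\vg-\mA^\top\phi'(\vtau)\|_\infty\le\eps/4+m^{-8}\|\phi'(\vtau)\|_1\le\eps/2 .
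\end{equation}
So when $S$ is toggled, the true derivative along its column has the sign of $g_S$ and magnitude at least $\eps/2$. Since $\phi''\le1$ and the column has $\ell_2$ norm at most $1$, the toggle decreases $\Phi$ by at least $(\eps/2)^2-\frac12(\eps/2)^2=\eps^2/8$. This completes the induction. The number of toggles is thus at most $8(\Phi(\vsig^0)-\cE)/\eps^2$, and~\eqref{eq:grad} gives the guarantee at termination.

By~\eqref{eq:period}, column $S$ causes at most $8kN_S$ refreshes in total, and a refresh takes $O(k)$ time. To find the edges that are due, we group the entries of each column by period and scan the $O(\log m)$ groups whose period divides $N_S$. We keep the sets with $|g_S|>\eps$ in a linked list. The setup and the final product take $\tO(m)$ time.
\end{proof}

\subsection{Proving Lemma~\ref{lem:solver}}

Compute the cut family of Lemma~\ref{lem:cuts}. Starting from $\vsig^0$, call \textsc{Toggle} with $\eps=2^{-j}$ for $j=0,1,\dots,\lfloor2\log_2m\rfloor$, each time from the previous output. The value of $\Phi$ never increases, so it stays $O(m\log m)$. In particular the first call takes $\tO(m)$ time. After the call with parameter $\eps$, Lemma~\ref{lem:gap} gives $\Phi-\cE=\tO(\eps^2m)$, so the next call also takes $\tO(m)$ time.

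Let $\tvsig$ be the last output. The last $\eps$ is below $2m^{-2}$, so both errors in Lemma~\ref{lem:gap} are $\tO(m^{-3})$. Hence $\Phi(\tvsig)\le\cE+1$ and
\[
\|\phi'(\tvsig)+\vrho\|_1\le\sqrt m\,\|\phi'(\tvsig)-\phi'(\vsig)\|_2\le0.01 .
\]
It remains to obtain an exact circulation. Let $T$ be a maximum spanning tree for the weights $\vf$. Set $\trho_e=-\phi'(\widetilde\sigma_e)$ for $e\notin T$, and choose the entries on $T$ so that $\vf\tvrho$ is a circulation. Then $\vf(\tvrho-\vrho)$ is a circulation too. Every edge $e$ in the fundamental cut of a tree edge $a$ has $f_e\le f_a$, so
\[
|\trho_a-\rho_a|\le\sum_{e\notin T}|\trho_e-\rho_e|\le0.01 .
\]
This proves~\eqref{eq:approx}.\qed

\appendix

\section{Deferred Proofs from Section~\ref{sec:ipm}}\label{app:ipm}

\subsection{Proof of Lemma~\ref{lem:init}}

Delete isolated vertices, which have zero demand. Replace each edge $e=(a,b)$ by a new vertex $v_e$ of demand $u_e$, an edge $(a,v_e)$ of cost $c_e$, and an edge $(b,v_e)$ of cost $0$. Decrease the demand of $b$ by $u_e$. Nonnegative flows on the two new edges have the form $(f_e,u_e-f_e)$, so the new instance is equivalent to the old one. Next add a root $r$ of demand zero. For each original vertex $v$, add edges $(r,v)$ and $(v,r)$ of cost $mW+1$.

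Let $\vf^0$ put $u_e/2$ on both edges into $v_e$ and $1$ on every root edge. For each original vertex, raise the flow on one of its root edges so that its demand is met. The root is then balanced because the demands sum to zero. Feasibility of the input gives $\|\vd\|_1\le2mU$, so $\mu_0\le(mUW)^{O(1)}$.

Suppose a feasible flow $\vf$ uses a root edge, and let $\vf'$ be a feasible flow that uses none. Decompose the circulation $\vf'-\vf$ into simple cycles that agree with it in sign. One of them passes through $r$. It decreases the flow on two root edges, and its other edges cost at most $mW$ in total. Pushing a little flow around it makes $\vf$ cheaper. Hence optimal flows avoid the root, which gives the remaining claims.\qed

\subsection{Proof of Lemma~\ref{lem:round}}

We use bit-by-bit rounding, as in Cohen~\cite{Coh95}. Let $\theta=1/(4\mu_0)$ and replace the given flow $\vf$ by $(1-\theta)\vf+\theta\vf^0$. All entries are now at least $\theta/2$, and the cost is at most $\OPT+1/2$. Choose $p=O(\log(m\mu_0))$ with $m^2\|\vc\|_\infty2^{-p}\le\theta/2$. Fix a spanning tree, round the values off the tree to multiples of $2^{-p}$, and recompute the values on the tree from the demands. These are also multiples of $2^{-p}$, since the demands are integers. Each entry changes by at most $m2^{-p}$, so the flow stays nonnegative and costs at most $\OPT+3/4$.

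Now do the following for $j=p,\dots,1$. The edges whose flow is an odd multiple of $2^{-j}$ have even degree at every vertex, so they split into cycles. Push $2^{-j}$ around each cycle, in a direction that does not increase the cost. This takes $O(m)$ time and leaves nonnegative multiples of $2^{-j+1}$. The final flow is integral and costs less than $\OPT+1$. Since $\OPT$ is an integer, the flow is optimal.\qed

\section{Deferred Proof from Section~\ref{sec:solver}}\label{app:cuts}

\begin{proof}[Proof of Lemma~\ref{lem:cuts}]
Let $Q=m^2$. For an integer $i$, an \emph{$i$-block} is a connected component of the subgraph $(V,\{e:f_e\ge Q^{i+1}\})$. Let $E_i=\{e:Q^{i-1}\le f_e<Q^{i+1}\}$, and call an $i$-block \emph{active} if it contains an endpoint of an edge of $E_i$.

We build one graph $H$, consisting of a hub vertex and a separate \emph{level} for each nonempty $E_i$. The vertices of level $i$ are the active $i$-blocks. They are joined by the edges of $E_i$, with capacities $f_e/Q^i$, and each is joined to the hub by a \emph{spoke} of capacity $m/Q$. Every edge lies in two sets $E_i$, so $H$ has at most $6m$ edges. Its capacities lie in $[1/Q,Q]$.

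Apply Theorem~\ref{thm:rst} to $H$. Replace the $O(\log m)$ clusters that contain the hub by their complements. This preserves the guarantee, and each vertex still lies in $O(\log m)$ clusters. For a cluster $K$, let $K_i$ be its part in level $i$, so that $\capa_H(K)=\sum_i\capa_H(K_i)$. For each nonempty $K_i$, add to $\cC$ the union $S$ of the blocks in $K_i$, with weight $w_S=Q^i\capa_H(K_i)$. An edge leaving $S$ either lies in $E_i$ or has $f_e<Q^{i-1}$. One spoke pays for all edges of the second kind, so $w_S\ge\capa(S)$. Also $w_S\ge Q^{i-1}$.

\emph{Property 1.} Let $X$ maximize $\beta=|b(X)|/\capa(X)$ over the nonempty proper subsets of $V$. Choose $i$ with $Q^i\le\capa(X)<Q^{i+1}$. Then $X$ is a union of $i$-blocks. Write $X=X_1\cup X_2$, where $X_1$ consists of the active blocks and $X_2$ of the others.

Define a demand $\vb'$ on $H$ that equals $b(Y)/Q^i$ on each active $i$-block $Y$, vanishes on the other levels, and is balanced at the hub. Every cluster satisfies $|b'(K)|\le\eta\capa_H(K_i)\le\eta\capa_H(K)$. In $H$, the blocks of $X_1$ are left by at most $n\le m$ spokes and by edges of $E_i$ that also leave $X$. So Theorem~\ref{thm:rst} gives
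\[
|b(X_1)|\le\alpha_0\eta\big(\capa(X)+m^2Q^{i-1}\big)\le2\alpha_0\eta\capa(X).
\]
Every edge leaving $X_2$ has $f_e<Q^{i-1}$, so $|b(X_2)|\le\beta\capa(X_2)\le\beta\capa(X)/2$. Adding the two bounds gives $\beta\le2\alpha_0\eta+\beta/2$. We may therefore take $\alpha=4\alpha_0$.

\emph{Property 2.} Let $S$ come from level $i$. The entry $A_{eS}$ can be nonzero only if $f_e<Q^{i+1}$ and $S$ contains an endpoint of $e$. We zero it if $f_e<Q^{i-5}$, in which case its magnitude is below $Q^{-4}=m^{-8}$. This leaves six levels for each edge, with $O(\log m)$ entries per level. One run of Kruskal's algorithm, in decreasing order of $\vf$, finds the blocks containing the endpoints of each edge at its six levels. So $H$, the weights and $\tmA$ are all computed in $\tO(m)$ time.

\emph{Property 3.} All blocks are nodes of the merge tree of Kruskal's algorithm. Add $\xi_S/w_S$ to each block that makes up $S$, and accumulate these values from the root to the leaves. This gives $\vy=\sum_S\xi_S\onev_S/w_S$, and $\mA\vxi=\mF\mB\vy$.
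\end{proof}

\end{document}
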